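\documentclass[onecolumn,notitlepage,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Complete spectrum of Dirac monopole charges underlying self-steepening nonlinear waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all charges that virtual Dirac monopoles can carry over a time interval in meromorphic waves of the $N$-component derivative nonlinear Schr\"odinger system. They are exactly $\pm1/2,\pm3/2,\dots,\pm(2N+1)/2$ and $\pm2,\pm4,\dots,\pm(2N-2)$. We prove that a persistent density pole has odd order $2m-1$ with $m\le N$ and carries the charge $\pm(2m+1)/2$, which establishes a relation conjectured by Qin, Yang, and Zhao. Closed-form bright solitons attain the bound for every $N$, whereas the highest charge reported before was $5/2$. The even charges lie at points where the density has neither a zero nor a pole. Different rules hold at the isolated instants when monopoles collide. A simple pole of a scalar wave can then carry any charge $n+1/2$ with $n\ge1$, and a vector wave can have a density pole of any order except two.
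\end{abstract}

\maketitle

\section{Introduction}

Dirac obtained the quantization of magnetic charge from the behavior of the phase around the nodes of a wave function \cite{Dirac}. Zhao and co-workers carried this idea over to one-dimensional waves by continuing the phase gradient to the complex coordinate plane. Its singularities act as virtual monopoles, whose vector potential accounts for the phase variations of dark solitons \cite{ZhaoDark}, rogue waves (RWs) \cite{ZhaoRW}, and bright solitons (BSs) \cite{Wu}. The charges found in these works are $\pm1/2$.

Higher charges were recently discovered by Qin, Yang, and Zhao \cite{QYZ} in the scalar and two-component derivative nonlinear Schr\"odinger (DNLS) systems. In several exact solutions, they found $\pm3/2$ at simple poles of the density and $\pm5/2$ at third-order poles. They conjectured that a pole of order $2m-1$ has charge $\pm(2m+1)/2$, and they expected poles of even order to supply even multiples of $1/2$. They left open why poles generate these charges and which terms of the model are responsible. In a subsequent study of coupled Fokas--Lenells solitons, both zeros and poles were found to carry $\pm1/2$ \cite{YangQin}. To our knowledge, no charge above $5/2$ has been reported, and no result has determined the charges for general solutions of the DNLS system.

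In this work, we solve this problem for the DNLS system with any number $N$ of components. We derive selection rules that hold for every meromorphic wave, and we construct solutions realizing every charge that the rules allow. The conjectured relation holds along every monopole trajectory, but it can fail at the instants when trajectories meet. Even-order poles exist only at such instants. Persistent integer charges also exist, although the density of the component carrying them is finite and nonzero at their positions.

We obtain the selection rules from Laurent expansions about a moving singularity, the basic tool of Painlev\'e analysis \cite{WTC}. The higher poles correspond to the lower balances of that theory \cite{NTZ}, and their quantization resembles that of the pole strengths of the Korteweg--de Vries equation \cite{AMM}. The additional step needed here is a rank argument, which excludes even pole orders and bounds the odd ones by the number of components.

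Section~\ref{sec2} gives the selection rules. In Sec.~\ref{sec3}, we construct BSs with charge $\pm(2N+1)/2$. In Sec.~\ref{sec4}, we realize the integer charges, obtain the complete spectrum, and examine the role of the cubic nonlinearity. Monopole collisions are treated in Sec.~\ref{sec5}, and Sec.~\ref{sec6} contains our conclusions. The longer proofs are placed in the appendixes.

\section{Selection rules for the topological charges}\label{sec2}

\subsection{Topological vector potentials of meromorphic waves}

We consider the $N$-component DNLS system \cite{Kaup,Morris} in the normalization of Ref.~\cite{QYZ},
\begin{align}\label{model}
\ii q_{j,t}+q_{j,xx}+\frac23\ii(\rho q_j)_x=0,\qquad
\rho=\sum_{j=1}^N|q_j|^2 .
\end{align}
A \emph{meromorphic wave} is a solution that is real-analytic on the real $(x,t)$ plane and extends meromorphically to $(z,t)\in\mathbb C^2$, where $z=x+\ii y$. This class contains all regular solitons, breathers, and RWs that are rational in $x$, $t$, and exponentials of linear functions. If a component vanishes identically at one instant, Eq.~\eqref{model} makes all its time derivatives vanish too. Such a component is zero at all times and is omitted.

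The function $r_j(z,t)=[q_j(z^*,t^*)]^*$ continues $q_j^*$ off the real axis, so the density of the $j$th component continues to $q_jr_j$. The continued equations are
\begin{align}\label{cmodel}
\ii q_{j,t}+q_{j,zz}+(Wq_j)_z=0,\qquad
-\ii r_{j,t}+r_{j,zz}-(Wr_j)_z=0,\qquad
W=\frac23\ii\sum_jq_jr_j .
\end{align}
The phase gradient and the topological vector potential \cite{ZhaoDark,QYZ} are
\begin{align}
\phi_{j,z}=\frac1{2\ii}\left(\frac{q_{j,z}}{q_j}-\frac{r_{j,z}}{r_j}\right),\qquad
\mathbf A_j=\mathrm{Re}[\phi_{j,z}]\,\mathbf e_x-\mathrm{Im}[\phi_{j,z}]\,\mathbf e_y .
\end{align}
Fix a real time, and let $q_j\sim(z-z_0)^{k_j}$ and $r_j\sim(z-z_0)^{l_j}$ near $z_0=x_0+\ii y_0$. Then
\begin{align}\label{charge}
\mathbf A_j=\sigma_j\frac{(x-x_0)\mathbf e_y-(y-y_0)\mathbf e_x}{(x-x_0)^2+(y-y_0)^2}+O(1),\qquad
\sigma_j=\frac{k_j-l_j}{2}.
\end{align}
The charge $\sigma_j$ depends on the difference of the two orders, while the density has order $k_j+l_j$. Any rule that determines one from the other must therefore come from the equation of motion.

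The zeros and poles of all $q_j$ and $r_j$ form an analytic curve in $\mathbb C^2$, which contains no line $t=\mathrm{const}$ with $t$ real. We call a point of this curve at a real time \emph{persistent} if the curve is locally a single holomorphic trajectory $z=z_0(t)$. Near such a point, each $q_j$ and $r_j$ is a power of $\zeta=z-z_0(t)$ times a nonvanishing holomorphic function, so the orders and charges are locally constant in time. The other points, where trajectories meet or branch, are \emph{collision points}. They are isolated, so a bounded region contains finitely many of them in a bounded time interval. A wave whose components translate rigidly with a common velocity, up to plane-wave factors, has no collision points.

\subsection{Orders and charges at persistent points}

We substitute Laurent series in $\zeta$ into Eq.~\eqref{cmodel}, with $\partial_t\mapsto\partial_t-\dot z_0\partial_\zeta$. The analysis is organized by the behavior of the total density along the trajectory.

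\textbf{Case 1:} $W$ has a pole of order $p\ge2$, which is impossible.

The power $\zeta^{k_j-p-1}$ appears only in $(Wq_j)_z$, with a coefficient proportional to $k_j-p$. Hence $k_j=p$, and likewise $l_j=p$, for every $j$. Then $W$ is holomorphic, a contradiction.

Consequently $W=c(t)/\zeta+O(1)$. The coefficients of $\zeta^{k_j-2}$ and $\zeta^{l_j-2}$ in Eq.~\eqref{cmodel} now give
\begin{align}\label{indicial}
(k_j-1)(k_j+c)=0,\qquad (l_j-1)(l_j-c)=0 .
\end{align}

\textbf{Case 2:} $c\equiv0$, monopoles with elementary charge.

Here $k_j,l_j\in\{0,1\}$. Simple density zeros carry $\pm1/2$, and double zeros are neutral.

\textbf{Case 3:} $c\not\equiv0$, monopoles with higher charges.

Some component must have $k_j+l_j<0$. By Eq.~\eqref{indicial}, either $(k_j,l_j)=(-c,1)$ with an integer $c\ge2$, or $(k_j,l_j)=(1,c)$ with an integer $c\le-2$. Passing to the mirror point $z_0^*$ exchanges $k_j$ and $l_j$ and reverses the sign of $c$, so we may take $c\ge2$.

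This component has a density pole of order $c-1$, although the total density has only a simple pole. The higher singular terms must therefore cancel between components at all times. We prove in Appendix~\ref{appA} that the cancellation forces $c$ to be even and requires at least $c/2$ singular components. This gives the following selection rules.

\begin{theorem}\label{th1}
At a persistent point of a meromorphic wave of Eq.~\eqref{model}, one of the following holds.

(i) The total density is holomorphic, and $k_j,l_j\in\{0,1\}$ for all $j$.

(ii) There is an integer $m$ with $1\le m\le N$ such that $W=\pm2m/\zeta+O(1)$. Every component is of one of the four types in Table~\ref{tab1}, and at least $m$ components are of type I.

In particular, a persistent density pole has odd order $2m-1\le2N-1$ and carries the charge $\pm(2m+1)/2$.
\end{theorem}

\begin{table}[h]
\caption{Allowed behavior of a component at a persistent point with $W=2m/\zeta+O(1)$. For the opposite sign of the residue, $k_j$ and $l_j$ are exchanged and the charges are reversed.}\label{tab1}
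\begin{ruledtabular}
\begin{tabular}{ccccc}
Type & $(k_j,l_j)$ & Density $q_jr_j$ & Charge $\sigma_j$ & Restriction\\
\hline
I & $(-2m,1)$ & pole of order $2m-1$ & $-(2m+1)/2$ & $m\le N$\\
II & $(-2m,2m)$ & finite and nonzero & $-2m$ & $m\le N-1$\\
III & $(1,2m)$ & zero of order $2m+1$ & $-(2m-1)/2$ & $m\le N-1$\\
IV & $(1,1)$ & double zero & $0$ & $m\le N-1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~\eqref{indicial} explains why density poles carry high charges. The self-steepening term enters the equations for $q_j$ and $r_j$ with opposite signs. Where one of these functions has a pole, the other must vanish. The zero lowers the order of the density pole and raises the magnitude of the charge.

For $N=2$, Theorem~\ref{th1} shows that $\pm3/2$ and $\pm5/2$ are the only persistent charges at density poles. It also proves that every simple pole of a double-hump BS carries $\pm3/2$, for arbitrary velocity and widths. In Ref.~\cite{QYZ}, this statement rested on examples and numerical evaluation.

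\section{$(2N+1)/2$ topological charge in vector bright solitons}\label{sec3}

We now show that the bound $m\le N$ is attained. We prescribe the total density $\rho=3N\sech x$ and populate the bound states of the resulting linear equation so that they reproduce it. This strategy is familiar from coupled cubic equations with a $\sech^2$ total density \cite{Akhmediev,Hioe}. The linear problem that arises here is gauge equivalent to the solvable complex Scarf II problem \cite{Ahmed}. Define
\begin{align}
D=\cosh\frac x2+\ii\sinh\frac x2,\qquad
\bar D=\cosh\frac x2-\ii\sinh\frac x2,\qquad
C_j=\prod_{s=1}^{j-1}\frac{(2s-1)(N^2-s^2)}{2s(j-s)(j+s-1)} .
\end{align}
The weights $C_1=1,C_2,\dots,C_N$ are positive.

\begin{theorem}\label{th2}
For every $N\ge1$, the functions
\begin{align}\label{BS}
q_j=\sqrt{3NC_j}\,\frac{\bar D}{D^{2j}}\;
{}_2F_1\!\left(j-N,\,j+\tfrac12;\,2j;\,\frac2{D^2}\right)\e^{\ii(j-1/2)^2t},\qquad j=1,\dots,N,
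\end{align}
form a BS of Eq.~\eqref{model} with $\rho=3N\sech x$. At $z=\pm\ii\pi/2+2\pi\ii n$, $n\in\mathbb Z$, every component has a density pole of order $2N-1$ and a virtual monopole of charge $\mp(2N+1)/2$.
\end{theorem}

The proof is given in Appendix~\ref{appB}. The hypergeometric function in Eq.~\eqref{BS} is a polynomial of degree $N-j$. Since $D\bar D=\cosh x$, the solution is smooth and exponentially localized on the real axis.

For $N=1$ and $N=2$, Eq.~\eqref{BS} reproduces, up to scaling, the static scalar BS and the symmetric vector BS with width ratio $1/3$ of Ref.~\cite{QYZ}. The first new member is the three-component soliton
\begin{align}\label{BS3}
q_1=\frac{3\bar D}{D^2}\left(1-\frac3{D^2}+\frac5{2D^4}\right)\e^{\ii t/4},\quad
q_2=\frac{3\sqrt2\,\bar D}{D^4}\left(1-\frac5{4D^2}\right)\e^{9\ii t/4},\quad
q_3=\frac{3\sqrt{10}\,\bar D}{4D^6}\,\e^{25\ii t/4}.
\end{align}
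With $S=\sech x$, its densities are
\begin{align}
|q_1|^2=9S-18S^3+\frac{45}4S^5,\qquad
|q_2|^2=18S^3-\frac{135}8S^5,\qquad
|q_3|^2=\frac{45}8S^5 .
\end{align}
Each has fifth-order poles at $z=\pm\ii\pi/2$, where the charge is $\mp7/2$ and the flux is $\mp7\pi$. The terms $S^3$ and $S^5$ cancel in the sum $\rho=9S$. By Theorem~\ref{th1}, no two-component wave can sustain this charge.

\section{Integer charges and the complete charge spectrum}\label{sec4}

\subsection{Virtual monopoles in a component of constant density}

Type II in Table~\ref{tab1} allows a monopole at a point where the density is finite and nonzero. To realize it, let $q^{[m]}_1,\dots,q^{[m]}_m$ be the solution \eqref{BS} with $m$ components. For any $B>0$, set $\xi=x-\frac23B^2t$ and
\begin{align}\label{flat}
q_j=q_j^{[m]}(\xi,t)\quad(j\le m),\qquad
q_{m+1}=B\left(\frac{1-\ii\sinh\xi}{1+\ii\sinh\xi}\right)^{m}.
\end{align}
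Since $|q_{m+1}|^2=B^2$, we have $W=W_0+\frac23\ii B^2$ with $W_0=2\ii m\sech\xi$. The constant part of $W$ cancels the term produced by the motion of the frame, so the first $m$ equations hold by Theorem~\ref{th2}. The last equation becomes $(q_{m+1,\xi}+W_0q_{m+1})_\xi=0$, which holds because $q_{m+1,\xi}/q_{m+1}=-2\ii m\sech\xi$. Thus Eq.~\eqref{flat} solves the $(m+1)$-component system.

The density of the last component is constant in the whole complex plane. Its phase gradient is nevertheless $-2m\sech\xi$, which gives a phase shift of magnitude $2m\pi$ and monopoles of charge $\mp2m$ at $\xi=\pm\ii\pi/2+2\pi\ii n$. For $m=1$, we obtain persistent charges $\pm2$ in the two-component system studied in Ref.~\cite{QYZ}. A search of the zeros and poles of that component's density would miss them.

\begin{theorem}\label{th3}
The set of nonzero charges that occur at persistent points of meromorphic waves of Eq.~\eqref{model} is exactly
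\begin{align}\label{spectrum}
\Sigma_N=\left\{\pm\frac{2m+1}2:\ 0\le m\le N\right\}\cup\left\{\pm2m:\ 1\le m\le N-1\right\}.
\end{align}
\end{theorem}

\begin{proof}
Theorem~\ref{th1} excludes all other values. The charges $\pm1/2$ occur in the scalar RW \cite{QYZ}, and also in the scalar multisolitons of Appendix~\ref{appD}. For $m\ge1$, Eq.~\eqref{BS} realizes $\pm(2m+1)/2$ with $m$ components, and Eq.~\eqref{flat} realizes $\pm2m$ with $m+1$ components. Replacing a component $q$ by two components $q/\sqrt2$ preserves both Eq.~\eqref{model} and the charges. Hence each example extends to every larger $N$.
\end{proof}

The scalar spectrum is therefore $\{\pm1/2,\pm3/2\}$, and the two-component spectrum is $\{\pm1/2,\pm3/2,\pm2,\pm5/2\}$. Odd integer charges are not persistent for any $N$.

\subsection{Roles of the cubic and self-steepening terms}

In Ref.~\cite{QYZ}, high charges were associated with self-steepening in the absence of a cubic term. However, adding $g\rho q_j$ with real $g$ to Eq.~\eqref{model} leaves all our results on orders and charges unchanged. The known substitution \cite{Ichikawa}
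\begin{align}
q_j(x,t)\mapsto\e^{\ii(\kappa x-\kappa^2t)}q_j(x-2\kappa t,t),\qquad\kappa=\frac32g,
\end{align}
maps the solutions of Eq.~\eqref{model} bijectively onto those of the extended model. It translates the zeros and poles without changing their orders.

The charges do depend on the form of the self-steepening term. Suppose that $(\rho q_j)_x$ is replaced by $\rho q_{j,x}$, as in the Chen--Lee--Liu model \cite{CLL}, with or without the cubic term. In Case 1 we then obtain $k_j=l_j=0$, which is again impossible. Equation~\eqref{indicial} becomes
\begin{align}
k_j(k_j-1+c)=0,\qquad l_j(l_j-1-c)=0 .
\end{align}
A density pole with $c\ge2$ has $(k_j,l_j)=(1-c,0)$, and Appendix~\ref{appA} applies with $c+1$ and $c-1$ exchanged in the recursions. A persistent pole thus again has order $2m-1\le2N-1$, but its charge is $\pm(2m-1)/2$. For $N=1$ only $\pm1/2$ can persist, which accounts for the contrast between Refs.~\cite{Wu} and \cite{QYZ}.

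\section{Topological charges at monopole collisions}\label{sec5}

We return to Eq.~\eqref{model} and allow collision points. Several monopoles then occupy one position, and their charges add. Theorem~\ref{th1} no longer applies, but some restrictions survive.

\begin{theorem}\label{th4}
(i) At every real time, the total density of a meromorphic wave has only simple poles. Moreover, at every point,
\begin{align}\label{forbidden}
k_j\ne-1,\qquad l_j\ne-1,\qquad k_j+l_j\ne-2 .
\end{align}

(ii) For $N=1$, the charges that occur at density poles are exactly $\pm(n+1/2)$, $n=1,2,\dots$. The charge $n+1/2$ occurs in a bright $n$-soliton solution.

(iii) For $N\ge2$, the orders of the poles that occur in the component densities are exactly the positive integers other than two. For each $d\ge4$, a two-component bright $d$-soliton solution has a density pole of order $d$ with charge $d/2$.
\end{theorem}

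Part (i) is proved in Appendix~\ref{appC}, and it implies the exclusions in (ii) and (iii). In particular, a scalar density pole has $k_1+l_1=-1$ with neither order equal to $-1$, so $|\sigma_1|$ is half an odd integer and at least $3/2$. Pole orders one and three are supplied by Theorem~\ref{th2}. The remaining examples are constructed in Appendix~\ref{appD}.

For the scalar examples, we take the soliton eigenvalues $\lambda=\ii\mu$ from $n$ conjugate pairs of nonreal roots of
\begin{align}\label{lambert}
\mu^{2n-1}\e^{\mu}=1 .
\end{align}
For small $t\ne0$, the neighborhood of $z=\ii/2$ contains $n$ simple density poles of charge $3/2$ and $n-1$ simple density zeros of charge $-1/2$. They merge at $t=0$ into one simple pole of charge
\begin{align}
\frac{3n}2-\frac{n-1}2=n+\frac12 .
\end{align}
Hence the scalar equation already supports arbitrarily high instantaneous charges. These examples also show that the restriction to persistent points in Theorem~\ref{th1} is necessary.

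For even $d\ge4$, part (iii) gives the integer charges $2,3,4,\dots$ at poles of order $4,6,8,\dots$. The even-order poles anticipated in Ref.~\cite{QYZ} therefore exist, but only in vector waves and only at collision points. All these solutions remain smooth on the real axis during the collision.

\section{Conclusion and discussion}\label{sec6}

We have determined the spectrum \eqref{spectrum} of persistent virtual monopole charges for all meromorphic waves of the $N$-component DNLS system. The high charges are controlled by one integer $m$, defined by the quantized integral $\oint\rho\,\dd z=\pm6\pi m$ around a pole of the total density. At least $m$ components must then have a density pole of order $2m-1$ and a charge of magnitude $(2m+1)/2$. A further component can carry a charge of magnitude $2m$ while its own density stays regular. Explicit solitons realize every allowed charge, and the cubic nonlinearity has no effect on the spectrum.

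At collisions, we have found all charges at scalar density poles and all pole orders of vector waves. We have not listed every instantaneous pair of order and charge for $N\ge2$, nor have we studied the stability of the solitons \eqref{BS} and \eqref{flat}. The derivation of the selection rules uses no Lax pair. It may therefore be useful for other models whose components are coupled through their total density.

\appendix

\section{Quantization of the residue and the bound $m\le N$}\label{appA}

We complete the proof of Theorem~\ref{th1}. Let $c\ge2$ be the integer of Case 3. By Eq.~\eqref{indicial}, the vectors $\mathbf q=(q_j)$ and $\mathbf r=(r_j)$ have expansions
\begin{align}
\mathbf q=\zeta^{-c}\sum_{n\ge0}\mathbf u_n(t)\zeta^n,\qquad
\mathbf r=\zeta\sum_{n\ge0}\mathbf v_n(t)\zeta^n .
\end{align}
Put $\mathbf a=\mathbf u_0$ and $\mathbf b=\mathbf v_0$. Unless $(k_j,l_j)=(-c,1)$, at least one of $a_j$ and $b_j$ vanishes identically. Equation~\eqref{cmodel} gives
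\begin{align}\label{rec}
n(c+1-n)\mathbf u_n=\ii\dot{\mathbf u}_{n-2}+\sum_{n'<n}\chi_{nn'}\mathbf u_{n'},\qquad
n(c-1-n)\mathbf v_n=-\ii\dot{\mathbf v}_{n-2}+\sum_{n'<n}\tilde\chi_{nn'}\mathbf v_{n'},
\end{align}
where terms with negative index are zero. The coefficients $\chi_{nn'}(t)$ and $\tilde\chi_{nn'}(t)$ come from $\dot z_0$ and the regular part of $W$. They are scalars, common to all components.

For $1\le n\le c-2$, both factors on the left are positive. By induction, $\mathbf u_n$ is then a linear combination, with scalar coefficients, of the time derivatives $\mathbf a^{(s)}$ with $s\le\lfloor n/2\rfloor$. The same holds for $\mathbf v_n$ and $\mathbf b$. For $2s\le c-2$, the highest derivatives enter as
\begin{align}\label{top}
\mathbf u_{2s}=\ii^s\alpha_s\mathbf a^{(s)}+\cdots,\qquad
\mathbf v_{2s}=(-\ii)^s\beta_s\mathbf b^{(s)}+\cdots,
\end{align}
where $\alpha_s=\prod_{\nu=1}^s[2\nu(c+1-2\nu)]^{-1}>0$ and $\beta_s=\prod_{\nu=1}^s[2\nu(c-1-2\nu)]^{-1}>0$.

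Write $\rho=\zeta^{1-c}\sum_n\rho_n\zeta^n$, where $\rho_n=\sum_{n'=0}^n\mathbf u_{n'}\cdot\mathbf v_{n-n'}$ and the dot product is bilinear. Since $W=c/\zeta+O(1)$,
\begin{align}\label{cancel}
\rho_n=0\quad(n<c-2),\qquad \rho_{c-2}=-\frac32\ii c\ne0 .
\end{align}
Define $M_s=\mathbf a^{(s)}\cdot\mathbf b$, and suppose that $M_0,\dots,M_{s-1}$ vanish identically. Repeated differentiation gives
\begin{align}\label{moments}
\mathbf a^{(\nu)}\cdot\mathbf b^{(\nu')}=
\begin{cases}
0,&\nu+\nu'<s,\\
(-1)^{\nu'}M_s,&\nu+\nu'=s.
\end{cases}
\end{align}
Let $2s\le c-2$. The products with two odd indices in $\rho_{2s}$ contain at most $s-1$ time derivatives and therefore vanish. Equations~\eqref{top} and \eqref{moments} yield
\begin{align}\label{rho2s}
\rho_{2s}=\ii^sM_s\sum_{\nu=0}^s\alpha_\nu\beta_{s-\nu},
\end{align}
and the sum is positive. If also $2s+1\le c-2$, each product in $\rho_{2s+1}$ contains at most $s$ derivatives. Hence $\rho_{2s+1}$ is a multiple of $M_s$.

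Induction with Eqs.~\eqref{cancel} and \eqref{rho2s} shows that $M_s\equiv0$ whenever $2s<c-2$. If $c$ were odd, we would have $c-2=2s+1$ with $M_s\equiv0$, and so $\rho_{c-2}=0$. This contradicts Eq.~\eqref{cancel}. Therefore $c=2m$, and $M_{m-1}$ is a nonzero constant.

By Eq.~\eqref{moments}, the $m\times m$ matrix
\begin{align}\label{gram}
H_{\nu\nu'}=\mathbf a^{(\nu)}\cdot\mathbf b^{(\nu')}=\sum_{j=1}^Na_j^{(\nu)}b_j^{(\nu')},\qquad0\le\nu,\nu'\le m-1,
\end{align}
vanishes above its antidiagonal and has the entries $\pm M_{m-1}$ on it. Its rank is thus $m$. Each type I component contributes a matrix of rank at most one, and every other component contributes zero. At least $m$ components are therefore of type I, and $m\le N$. This proves Theorem~\ref{th1}. It also shows that $\mathbf b,\dot{\mathbf b},\dots,\mathbf b^{(m-1)}$ are linearly independent.

\section{Verification of the bright solitons in Sec.~\ref{sec3}}\label{appB}

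Let $S=\sech x$ and $\omega_j=j-1/2$. We first solve
\begin{align}\label{ode}
p''+2\ii NSp'=\omega_j^2p .
\end{align}
Set $w=2/D^2$ and $\vartheta=w\,\dd/\dd w$. The identities $D'=\ii\bar D/2$, $D\bar D=\cosh x$, and $D^2+\bar D^2=2$ give
\begin{align*}
\partial_x=-\ii\frac{\bar D}{D}\vartheta,\qquad
\partial_x^2=(1-w)\vartheta^2-\frac w2\vartheta,\qquad
2\ii NS\partial_x=Nw\vartheta .
\end{align*}
Equation~\eqref{ode} becomes the hypergeometric equation $(\vartheta^2-\omega_j^2)p=w\vartheta(\vartheta+\frac12-N)p$. It has the decaying solution
\begin{align}
p_j=D^{1-2j}\,{}_2F_1\!\left(j-N,\,j-\tfrac12;\,2j;\,w\right).
\end{align}
Termwise differentiation shows that Eq.~\eqref{BS} equals $q_j=\ii\sqrt{3NC_j}\,\omega_j^{-1}p_j'\,\e^{\ii\omega_j^2t}$. The derivative of Eq.~\eqref{ode} then gives $\ii q_{j,t}+q_{j,xx}+(2\ii NSq_j)_x=0$. It remains to prove that $\sum_j|q_j|^2=3NS$.

Put $I_j=|p_j|^2$ and $J_j=\mathrm{Im}(p_j^*p_j')$. Equation~\eqref{ode} implies $(|p_j'|^2)'=\omega_j^2I_j'$. By decay, $|p_j'|^2=\omega_j^2I_j$, and hence $|q_j|^2=3NC_jI_j$. The real and imaginary parts of $(p_j^*p_j')'$ give
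\begin{align*}
I_j''=4\omega_j^2I_j+4NSJ_j,\qquad J_j'=-NSI_j' .
\end{align*}
Thus $\mathcal LI_j=e_jI_j$, where $e_j=(2j-1)^2$ and $\mathcal LI=I''+4N^2S\int_{-\infty}^xSI'\,\dd x$. On odd powers of $S$, this operator acts as
\begin{align}
\mathcal LS^{2l-1}=e_lS^{2l-1}+h_lS^{2l+1},\qquad h_l=\frac{2(2l-1)(N^2-l^2)}{l}.
\end{align}

The function $I_j$ is $S^{2j-1}$ times a symmetric polynomial in $w$ and $w^*$ with constant term one. Since $w+w^*=ww^*=4S^2$, it is a finite sum $\sum_{l\ge j}I_{jl}S^{2l-1}$ with $I_{jj}=1$. The eigenvalue equation fixes the coefficients, and the weights $C_j$ have a similar form:
\begin{align}
I_{jl}=\prod_{s=j}^{l-1}\frac{h_s}{e_j-e_{s+1}},\qquad
C_j=\prod_{s=1}^{j-1}\frac{h_s}{e_j-e_s}.
\end{align}
Because $h_N=0$, we have $I_{jl}=0$ for $l>N$, while $I_{jN}\ne0$. For $l\le N$, the coefficient of $S^{2l-1}$ in $\sum_jC_jI_j$ is
\begin{align}
h_1\cdots h_{l-1}\sum_{j=1}^l\ \prod_{s\le l,\ s\ne j}\frac1{e_j-e_s}=\delta_{l1}.
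\end{align}
The last equality follows by summing the residues of $\prod_{s\le l}(X-e_s)^{-1}$ in $X$. Hence $\rho=3NS$, and Eq.~\eqref{BS} solves Eq.~\eqref{model}.

Since $I_{jN}\ne0$, each density has poles of order exactly $2N-1$ at the zeros of $\cosh z$. At $z=\ii\pi/2+2\pi\ii n$, the function $D$ has a simple zero and $\bar D\ne0$. The polynomial in Eq.~\eqref{BS} has degree exactly $N-j$, so $k_j=-2N$ there. It follows that $l_j=1$ and $\sigma_j=-(2N+1)/2$. The mirror points carry the opposite charge, which proves Theorem~\ref{th2}.

\section{Restrictions that hold at all times}\label{appC}

We first show that, at every persistent point,
\begin{align}\label{residues}
\Res q_j=\Res r_j=\Res(q_js_j)=0,
\end{align}
where $s_j$ is any primitive of $r_j$ in $z$. This is immediate for $c=0$.

Let $c=2m>0$ and $\mathbf s=\int_{z_0(t)}^z\mathbf r\,\dd z=\frac12\mathbf b\zeta^2+\cdots$. By Eq.~\eqref{cmodel}, the expression $-\ii\mathbf s_t+\mathbf s_{zz}-W\mathbf s_z$ is independent of $z$. Its value at $\zeta=0$ is $(1-2m)\mathbf b$. Therefore
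\begin{align*}
\ii(\mathbf q\otimes\mathbf s)_t=(\mathbf q\otimes\mathbf s_z-\mathbf q_z\otimes\mathbf s-W\mathbf q\otimes\mathbf s)_z+(2m-1)\,\mathbf q\otimes\mathbf b ,
\end{align*}
and the matrix $R=\Res(\mathbf q\otimes\mathbf s)$ satisfies
\begin{align}\label{Rdot}
\ii\dot R=(2m-1)(\Res\mathbf q)\otimes\mathbf b .
\end{align}
Only the coefficients $\mathbf v_n$ with $n\le2m-3$ enter $R$. By Appendix~\ref{appA}, $R=\sum_{\nu=0}^{m-2}\mathbf X_\nu(t)\otimes\mathbf b^{(\nu)}$ for some vectors $\mathbf X_\nu$, the sum being empty for $m=1$. The vectors $\mathbf b,\dots,\mathbf b^{(m-1)}$ are independent. Comparing the coefficients of $\mathbf b^{(m-1)},\dots,\dot{\mathbf b}$ in Eq.~\eqref{Rdot} gives successively $\mathbf X_{m-2}=0,\dots,\mathbf X_0=0$. Thus $R=0$, and Eq.~\eqref{Rdot} gives $\Res\mathbf q=0$. Since $\mathbf r$ is holomorphic, Eq.~\eqref{residues} follows. For $c<0$, we exchange $\mathbf q$ and $\mathbf r$ and integrate by parts.

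Now let $(z_c,t_c)$ be a collision point. Choose a closed disk about $z_c$ that contains no other zero or pole of any $q_j$ or $r_j$ at $t=t_c$. For $t\ne t_c$ close to $t_c$, the disk contains a bounded number of such points $z_\nu(t)$. They are all persistent and tend to $z_c$. Integrals over the boundary circle are continuous in $t$. Since the residues $c_\nu$ of $W$ satisfy $|c_\nu|\le2N$,
\begin{align*}
\frac1{2\pi\ii}\oint(z-z_c)^pW\,\dd z=\sum_\nu c_\nu(z_\nu-z_c)^p\longrightarrow0\qquad(p\ge1).
\end{align*}
Hence $W$ has at most a simple pole at $t=t_c$.

In the same way, Eq.~\eqref{residues} gives $\oint q_j\,\dd z=\oint r_j\,\dd z=\oint q_js_j\,\dd z=0$ for $t\ne t_c$, and by continuity at $t=t_c$. So Eq.~\eqref{residues} holds at every point. Its first two equalities exclude $k_j=-1$ and $l_j=-1$. The primitive $s_j$ without a constant term has order $l_j+1$. If $k_j+l_j=-2$, then $q_js_j$ would have a simple pole, contrary to the third equality. This proves Theorem~\ref{th4}(i).

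\section{Multisoliton solutions with prescribed monopole collisions}\label{appD}

\subsection{Interpolation form of the solutions}

We use the interpolation and residue method of Dubrovin, Malanyuk, Krichever, and Makhankov \cite{DMKM}. Determinant formulas for DNLS multisolitons are known \cite{Steudel,LingLiu}. We derive the form that we need in order to fix its reality and regularity conditions. The new ingredient is the choice of spectral data in the next two subsections.

For real $x$ and $t$, write $X^\sharp(\lambda)=[X(-\lambda^*)]^*$. The function $E=\e^{\lambda x+\ii\lambda^2t}$ satisfies $E^\sharp=1/E$. Let $K_1,\dots,K_N$ be disjoint sets, where $K_j$ consists of $2n_j$ points off the imaginary axis and is invariant under $\lambda\mapsto-\lambda^*$. Put
\begin{align*}
n=\sum_jn_j,\qquad K=\bigcup_jK_j,\qquad
\Pi_j=\prod_{\kappa\in K_j}\left(1-\frac\lambda\kappa\right),\qquad
\Pi=\prod_j\Pi_j,\qquad\epsilon=-\frac\ii3 .
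\end{align*}
The leading coefficient of $\Pi$ is $(-1)^n/\Lambda$ with $\Lambda>0$. Choose functions $\gamma_j(\lambda)$, holomorphic near $K_j$, such that
\begin{align}\label{reality}
\epsilon\lambda\,\gamma_j\gamma_j^\sharp\,\Pi/\Pi_j=1\quad\text{on }K_j .
\end{align}
We seek polynomials $P=\sum_{i=0}^nP_i\lambda^i$ and $B_j=\sum_{i=0}^{n_j-1}B_{ji}\lambda^i$, with coefficients depending on $x$ and $t$, such that
\begin{align}\label{interp}
\gamma_jEP=B_j\quad\text{on }K_j .
\end{align}
With $P_0=1$, these are $2n$ linear equations for $2n$ unknowns. We show that $q_j=\partial_xB_{j0}$ is a localized meromorphic wave.

Equations~\eqref{reality} and \eqref{interp} give $P^\sharp=\epsilon\lambda\gamma_jEB_j^\sharp\,\Pi/\Pi_j$ on $K_j$. Hence, for every polynomial $G$,
\begin{align}\label{master}
\sum_K\Res\frac{GP^\sharp}{\lambda\Pi}=\epsilon\sum_j\sum_{K_j}\Res\frac{G\gamma_jEB_j^\sharp}{\Pi_j}.
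\end{align}
The same identity holds with $P^\sharp$ and $B_j^\sharp$ replaced by $P_x^\sharp$ and $B_{j,x}^\sharp+\lambda B_j^\sharp$. Sums of residues of rational functions are evaluated below from their behavior at $\lambda=0$ and $\lambda=\infty$.

\emph{Regularity.} Take any solution of Eq.~\eqref{interp} and $G=P$. The right-hand side of Eq.~\eqref{master} vanishes because $B_jB_j^\sharp/\Pi_j=O(\lambda^{-2})$. Thus
\begin{align}\label{modulus}
\Lambda|P_n|^2=|P_0|^2 .
\end{align}
If $P_0=0$, the choice $G=P/\lambda$ gives $\sum_j|B_{j0}|^2=0$. Then $(P/\lambda,B_j/\lambda)$ is another polynomial solution of Eq.~\eqref{interp}. It has no $\lambda^n$ term, so by Eq.~\eqref{modulus} $P/\lambda$ also vanishes at $\lambda=0$. Iteration gives $P=B_j=0$. The system with $P_0=1$ is therefore nonsingular for all real $x$ and $t$. By Cramer's rule, its solution is real-analytic and extends meromorphically to $\mathbb C^2$.

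\emph{Localization.} As $x\to\pm\infty$, $E$ grows exponentially at half of the points of each $K_j$ and decays at the others. The limiting system requires $P=0$ at the former points and $B_j=0$ at the latter. It is nonsingular and gives $B_j=0$. Hence $B_j$ and $q_j$ decay exponentially.

\emph{Equation of motion.} Let $W=-2P_{n,x}/P_n$ and $L=\ii\partial_t+\partial_x^2+W\partial_x$. The polynomial
\begin{align*}
E^{-1}L(EP)=\ii P_t+P_{xx}+2\lambda P_x+W(P_x+\lambda P)
\end{align*}
has degree at most $n$ and vanishes at $\lambda=0$. Together with $LB_j$ it solves Eq.~\eqref{interp}, so $LB_j=0$. Differentiating $LB_{j0}=0$ gives $\ii q_{j,t}+q_{j,xx}+(Wq_j)_x=0$.

To identify $W$, use the second form of Eq.~\eqref{master} with the polynomial $G=P+P_x/\lambda$, for which $G\gamma_jE=B_{j,x}/\lambda$ on $K_j$. The left-hand side is $\Lambda P_nP_{n,x}^*$, which equals $W/2$ by Eq.~\eqref{modulus}. The right-hand side is $-\epsilon\sum_j|q_j|^2$. Thus $W=\frac23\ii\rho$, and $(q_j)$ is a bright $n$-soliton solution of Eq.~\eqref{model}.

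\emph{Wronskian form.} Define $f_j=\sum_{K_j}\Res(\gamma_jE/\Pi_j)$. Let $\mathbf F$ be the list of the $n$ spatial derivatives $f_j^{(i)}$ with $0\le i<n_j$, and let $\mathbf F'$ be the list of their derivatives. Each $f_j$ contains $2n_j$ distinct nonconstant exponentials, so the functions in $\mathbf F$ and the constant $1$ are linearly independent.

By Eq.~\eqref{interp}, the operator $\hat P=\sum_iP_i\partial_x^i$ satisfies $\hat Pf_j^{(i)}=\sum_{K_j}\Res(\lambda^iB_j/\Pi_j)=0$ for $i<n_j$. Since $\hat P1=1$, it acts as $\hat Pf=\Wr(\mathbf F,f)/\Wr(\mathbf F,1)$, where $\Wr$ is the Wronskian. Applied to the primitive $\sum_{K_j}\Res[\gamma_jE/(\lambda\Pi_j)]$ of $f_j$, it gives $-B_{j0}$. We differentiate this relation with Jacobi's identity
\begin{align*}
\left[\frac{\Wr(\mathbf F,f)}{\Wr(\mathbf F,1)}\right]_x=\frac{\Wr(\mathbf F)\Wr(\mathbf F,1,f)}{\Wr(\mathbf F,1)^2}.
\end{align*}
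Next, Eq.~\eqref{master} with $G=\lambda^p$, $0\le p<n$, reads $\epsilon\sum_{j,i}(-1)^iB_{ji}^*f_j^{(i+p)}=-\delta_{p0}$. We solve it for $B_{j0}^*$ by Cramer's rule. The two results are
\begin{align}\label{wronskian}
q_j=\pm\frac{\Wr(\mathbf F)\,\Wr(\mathbf F',f_j)}{\Wr(\mathbf F')^2},\qquad
r_j=\pm\frac1\epsilon\left[\frac{\Wr(\mathbf F'\setminus f_j')}{\Wr(\mathbf F)}\right]_z ,
\end{align}
where the signs depend only on the ordering of the lists.

We shall use the following elementary rule. If the span of $s$ holomorphic functions has a basis with distinct vanishing orders $\nu_1,\dots,\nu_s$ at a point, their Wronskian vanishes there to order exactly $\sum_i\nu_i-s(s-1)/2$. Its leading coefficient is proportional to the Vandermonde determinant of the $\nu_i$.

\subsection{Charge $n+1/2$ at a simple pole of a scalar wave}

Take $N=1$ and $\gamma_1=\sqrt3\,\lambda^{n-1}\e^{-\ii\lambda/2}$. With $\lambda=\ii\mu$, Eq.~\eqref{reality} becomes Eq.~\eqref{lambert}. By Hadamard's factorization theorem, this equation has infinitely many roots. Only finitely many are real, so we can form $K_1$ from $n$ conjugate pairs of nonreal roots.

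At $t=0$, with $\zeta=z-\ii/2$, we have $f_1=\sqrt3\sum_K\Res(\lambda^{n-1}\e^{\lambda\zeta}/\Pi)$. The sum $\sum_K\Res(\lambda^p/\Pi)$ vanishes for $0\le p\le2n-2$ and is nonzero for $p=2n-1$. Hence $f_1$ has a zero of order $n$ at $\zeta=0$. The functions in $\mathbf F$ have orders $1,\dots,n$, so $\Wr(\mathbf F)$ has order $n$. The other three Wronskians in Eq.~\eqref{wronskian} do not vanish. Therefore $(k_1,l_1)=(n,-n-1)$, which is a simple density pole of charge $n+1/2$. The mirror point carries the opposite charge. This completes the proof of Theorem~\ref{th4}(ii).

For small $t\ne0$, the nearby zeros of $q_1$ are the $n$ zeros of $\Wr(\mathbf F)$, and $r_1$ has a pole at each of them. Theorem~\ref{th1} gives $(k_1,l_1)=(1,-2)$ at these points. The holomorphic function $r_1\Wr(\mathbf F)^2$ has $n-1$ nearby zeros, at which $(k_1,l_1)=(0,1)$. This is the splitting described in Sec.~\ref{sec5}.

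\subsection{A density pole of order $d\ge4$ in a two-component wave}

Take $N=2$, $n_1=1$, $n_2=d-1$, $K_1=\{\pm\tau\}$ with $\tau>0$, and
\begin{align}
\gamma_1=\Gamma\e^{-\ii\lambda/2},\qquad
\gamma_2=\sqrt3\,\frac{\lambda^{d-4}}{\lambda-\ii}\,\e^{-\ii\lambda/2},\qquad\Gamma>0 .
\end{align}
With $\lambda=\ii\mu$ on $K_2$, the conditions \eqref{reality} become
\begin{align}\label{nodes}
\mu^{2d-7}\e^\mu\left(1+\frac{\mu^2}{\tau^2}\right)=(\mu-1)^2,\qquad
\frac{\ii\Gamma^2}{3}\tau\e^{\ii\tau}\Pi_2(-\tau)=1 .
\end{align}
The condition at $\lambda=\tau$ is the complex conjugate of the second equation.

For $\tau=\infty$, the first equation has infinitely many roots, of which only finitely many are real or multiple. Choose $d-1$ conjugate pairs of simple nonreal roots. The implicit function theorem continues them to all large $\tau$, and this defines $K_2$. As $\tau\to\infty$, the quantity $\tau^{2-2d}\Pi_2(-\tau)$ tends to a nonzero limit. The argument of $\ii\tau\e^{\ii\tau}\Pi_2(-\tau)$ is therefore continuous and tends to infinity. For some large $\tau$ it is a multiple of $2\pi$, and the second equation then fixes $\Gamma>0$.

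At $t=0$ and $\zeta=z-\ii/2$, we have $f_1\propto\sinh\tau\zeta$. The function
\begin{align*}
h=f_2'-\ii f_2=\sqrt3\sum_{K_2}\Res\frac{\lambda^{d-4}\e^{\lambda\zeta}}{\Pi_2}
\end{align*}
has a zero of order $d+1$ at $\zeta=0$, where $f_2$ takes the value $f_2(0)=-\sqrt3\,\ii^{d-4}/\Pi_2(\ii)\ne0$. Thus $f_2=f_2(0)\e^{\ii\zeta}+O(\zeta^{d+2})$.

The span of $f_2^{(i)},\dots,f_2^{(p)}$ equals that of $f_2^{(i)},h^{(i)},\dots,h^{(p-1)}$. The span of $\cosh\tau\zeta$ and $\e^{\ii\zeta}$ has vanishing orders $0,1$, and adding $\sinh\tau\zeta$ gives $0,1,2$. We obtain the following orders at $\zeta=0$:
\begin{align*}
\begin{array}{c|c|c}
\text{List}&\text{Vanishing orders}&\text{Order of the Wronskian}\\ \hline
\mathbf F&0,1,4,\dots,d+1&2d-4\\
\mathbf F'&0,1,3,\dots,d&d-2\\
\mathbf F',f_1&0,1,2,\dots,d&0\\
\mathbf F',f_2&0,1,3,\dots,d+1&d-1\\
\mathbf F'\setminus f_1'&0,3,\dots,d&2d-4\\
\mathbf F'\setminus f_2'&0,1,3,\dots,d-1&d-3
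\end{array}
\end{align*}
By Eq.~\eqref{wronskian}, $q_1$ is finite and nonzero, $r_1$ is holomorphic, and $(k_2,l_2)=(d-1,-d)$.

Equation~\eqref{model} is invariant under constant rotations of the components, so $(q_1\pm q_2)/\sqrt2$ is also a solution. Each of its components has the orders $(0,-d)$ at $z=\ii/2$ and $t=0$. This is a density pole of order $d$ with charge $d/2$, which completes the proof of Theorem~\ref{th4}(iii).

\end{document}
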